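\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ML}{\operatorname{ML}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}

\title[Isomorphisms of $\C^*$-surfaces]{Isomorphisms of normal affine surfaces with $\C^*$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dolgachev-Pinkham-Demazure presentation classifies normal affine $\C^*$-surfaces up to equivariant isomorphism. We determine when two of them are isomorphic as abstract surfaces, which was previously known in the smooth case. The answer is given by the orbits of an explicit group acting on an affine space of finite dimension. In the presence of singularities the Danilov-Gizatullin theorem survives only under arithmetic conditions, and the invariants of the smooth classification are no longer complete.
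\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

Normal affine surfaces with a hyperbolic $\C^*$-action were classified by Flenner and Zaidenberg \cite[Theorem 4.3]{FZ1}. They are the surfaces $\Spec A_0[D_+,D_-]$, where $D_\pm$ are $\Q$-divisors with $D_++D_-\le 0$ on a smooth affine curve $\Spec A_0$. The equivariant isomorphism type determines the pair $(D_+,D_-)$ up to an isomorphism of the curve and adding $(\div f,-\div f)$. This result, like its generalization \cite{AH}, concerns equivariant isomorphisms only. Here we classify the same surfaces up to arbitrary isomorphisms.

The following was known. On a toric surface every $\C^*$-action is conjugate to a subtorus, and on a non-toric surface with non-trivial Makar-Limanov invariant the action is unique up to conjugation and inversion \cite{Be, FZ3}. For the other surfaces Flenner, Kaliman and Zaidenberg gave sufficient conditions for uniqueness \cite[Theorem 0.2]{FKZ1}. They then solved the problem for \emph{smooth} surfaces \cite{FKZ2}, extending the isomorphism theorem of Danilov and Gizatullin \cite{DG}; see also the survey \cite{KPZ}.

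In section 1 we check that the surfaces left open are among those with $A_0=\C[t]$ and
\begin{equation}\label{split}
D_+=-\frac{1}{\alpha_+}[p_+],\qquad D_-=-\frac{1}{\alpha_-}[p_-]-\div q .
\end{equation}
Here $\alpha_\pm$ are positive rational numbers, $q\in\C[t]$ is monic, $p_+\ne p_-$ and $q(p_\pm)\neq0$. In section 2 we replace the points $p_\pm$ by polynomials of degree $<\alpha_\pm$. This gives a family of surfaces $V(y)$, where $y$ runs over an affine space $M$ of dimension $\lceil\alpha_+\rceil+\lceil\alpha_-\rceil$. In section 3 we construct a group $G$ acting on $M$, generated by the flows of finitely many explicit vector fields. Our main result, proved in section 4, is that {\em a normal affine $\C^*$-surface is isomorphic to the surface $V(y)$ given by \eqref{split} if and only if, up to equivariant isomorphism and inversion, it is $V(y')$ for a homogeneous point $y'$ of the orbit $Gy$;} see Theorem \ref{main}. For $q\ne1$ the homogeneous points correspond to the other positions of $p_\pm$, and for $q=1$ to the pairs $(\alpha_++i,\alpha_--i)$ with $i\in\Z$. No condition is imposed on the singularities.

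In every case this reduces the isomorphism problem to the solvability of an explicit finite system of polynomial equations. In sections 5 and 6 we obtain the answer in closed form
\begin{itemize}
\item if one of the divisors $D_\pm$ is integral,
\item if $q=1$ and one of the numbers $\alpha_\pm$ is an integer, and
\item if both $\alpha_\pm$ are integers.
\end{itemize}
The last case contains the isomorphism theorems of \cite{DG} and \cite{FKZ2}, which we do not use. We have no closed formula covering all cases. Example \ref{711} shows that such a formula cannot involve only the invariants of \cite{FKZ2}: the surfaces with
$$
D_+=-\tfrac25[p],\qquad D_-=-\tfrac32[0]-[1]\qquad (p\ne0,1)
$$
are all isomorphic to one another, with the single exception of $p=7/11$.

Our shifts are an algebraic version of the changes of completion used in \cite{DG, FKZ2, BD}. To show that they account for all isomorphisms we adapt the Newton polygon method for derivations of $\C[\xi,\eta]$, see \cite{Re, vdE}. For a single grading this method was applied to $\C^*$-surfaces in \cite{FZ3}.

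\section{Generalities on $\C^*$-surfaces and orbits}

By a {\em $\C^*$-surface} we mean a normal affine surface over $\C$ with an effective $\C^*$-action. Two of them are {\em equivalent} if they are equivariantly isomorphic, possibly after inverting one action. The action on $V$ is {\em unique} if every $\C^*$-surface isomorphic to $V$ is equivalent to $V$.

\begin{defi}
A pair $(p_+,p_-)$ is {\em admissible} if $p_+\ne p_-$ and $q(p_\pm)\ne0$. A $\C^*$-surface is {\em split} if it is equivalent to one given by \eqref{split} with an admissible pair. For $q=1$ the points $p_\pm$ play no role, and we denote this surface by $V(\alpha_+,\alpha_-)$.
\end{defi}

\begin{prop}\label{known}
If a $\C^*$-surface $V$ is neither toric nor split, then its action is unique.
\end{prop}

\begin{proof}
If $\ML(V)\neq\C$, this is \cite[Theorem 3.3]{FZ3}. Let $\ML(V)=\C$, so that $V$ is a Gizatullin surface \cite{Du}. As $V$ is not toric, the action is hyperbolic, $A_0=\C[t]$, and each fractional part $\{D_\pm\}$ is supported on at most one point \cite[Section 4]{FZ2}. If both are non-zero at the same point, the action is unique by \cite[Theorem 0.2]{FKZ1}.

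Otherwise their supports are disjoint, hence contained in the support of $\Delta=-D_+-D_-$. This support has at least two points, since $V$ is not toric. Choose distinct points $p_\pm$ in it such that $D_\pm$ is integral off $p_\pm$. Then $D_++\Delta(p_+)[p_+]$ is integral, hence principal, and we arrive at \eqref{split} with $1/\alpha_\pm=\Delta(p_\pm)$.
\end{proof}

The $\C^*$-actions on toric surfaces are conjugate to subtori \cite[Section 4]{FZ3}. So only split surfaces remain to be studied. We will need the following standard fact.

\begin{lem}\label{orbit}
Let connected algebraic groups $U_+$, $U_-$, $T$ act on an affine space of dimension $n$, where $T$ normalizes the images of $U_\pm$. Let $G$ be the group generated by these images. Then $Gy=(U_+U_-)^{n+1}y$ for every point $y$. The closure of $TGy$ is irreducible, and two $TG$-orbits with the same closure coincide.
\end{lem}

\begin{proof}
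The sets $Y_i(y)=\cdots U_+U_-U_+y$, with $i\ge1$ factors, are constructible and irreducible, and they increase with $i$. For some $i\le n+1$ the closures of $Y_i(y)$ and $Y_{i+1}(y)$ agree. This closure is stable under $U_\pm$. Hence $Y_{n+1}(y)$ is dense in $\overline{Gy}$, and $TY_{n+1}(y)$ is dense in $\overline{TGy}$. Two dense constructible subsets of an irreducible variety meet. This proves the last assertion. It also shows that $Y_{n+1}(y)$ meets $Y_{n+1}(y')$ for $y'\in Gy$, which gives the first one.
\end{proof}

\section{A family of filtered rings}

\begin{sit}\label{family}
From now on we fix $\alpha_\pm=m_\pm/a_\pm$ in lowest terms and a monic polynomial $q$ of degree $r\ge0$. We put $N_\pm=\lceil\alpha_\pm\rceil-1$ and
$$
u_+=u,\qquad u_-=q(t)/u,\qquad S=\C[t,u_+,u_-]\subseteq\C[t,u^{\pm1}].
$$
Let $M$ be the space of pairs $y=(\vp_+,\vp_-)$ of polynomials
$\vp_\pm=\sum_{i=0}^{N_\pm}\vp_{\pm,i}\,\ep^i$. Given $y$, put $t_\pm=t-\vp_\pm(1/u_\pm)$. Let $v_\pm$ be the monomial valuation of $\C(t,u)=\C(t_\pm,u_\pm)$ with
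$$
v_\pm(t_\pm)=m_\pm,\qquad v_\pm(u_\pm)=-a_\pm .
$$
Note that $v_\pm(t)\ge0$ and $v_\pm(u_\mp)>0$. We define
$$
A(y)=\{f\in S\mid v_+(f)\ge0,\ v_-(f)\ge0\},\qquad V(y)=\Spec A(y).
$$
Let $M^0\subseteq M$ be the complement of the set where one of $\vp_\pm$ is a constant root of $q$, or both are the same constant.
\end{sit}

\begin{sit}\label{homog}
If $\vp_\pm=p_\pm$ are constants, then $A(y)$ is graded by $\deg t=0$, $\deg u=1$. For $k>0$ the element $f(t)u_\pm^k$ lies in $A(y)$ if and only if $f$ vanishes at $p_\pm$ to order at least $k/\alpha_\pm$. So $V(y)$ is the surface \eqref{split}.

If $q=1$, taking $t_+$ as a new coordinate shows that $V(y)$ depends only on the Laurent polynomial
$$
c(u)=\vp_-(u)-\vp_+(1/u).
$$
If $c$ is a non-zero multiple of $u^i$, the coordinates $(t_+u^{-i},u)$ identify $V(y)$ with $V(\alpha_++i,\alpha_--i)$.

We call $y\in M^0$ {\em homogeneous} if both $\vp_\pm$ are constant, or if $q=1$ and $c$ is a monomial. In these cases we regard $V(y)$ as a $\C^*$-surface in the way just described.
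\end{sit}

\begin{sit}
We identify $(i,k)\in\Z^2$ with the monomial $t^iu^k$ and consider the primitive linear forms
$$
X(i,k)=m_+i-a_+k,\qquad Y(i,k)=m_-i+(a_-+rm_-)k .
$$
The semigroup $\sigma=\{X\ge0,\,Y\ge0\}\subseteq\Z^2$ consists of the points $(i,k)$ with $i\ge k/\alpha_+$ and the points $(i+rk,-k)$ with $i\ge k/\alpha_-$, where $k\ge0$.

A {\em weight} is a form $w=w_1X+w_2Y$ with $w_1,w_2>0$. It defines a degree function $\deg_w$ and highest forms $\ini_w$ on $\C[t,u^{\pm1}]$, and hence on $\C(t,u)$. Since $w$ is positive on $\sigma\setminus\{0\}$, we have
$$
\ini_wu_-=t^r/u,\qquad \ini_wt_\pm=t .
$$
Thus $\deg_w$ is also a monomial degree in the variables $(t,u_-)$, and all our constructions are symmetric in the two signs.
\end{sit}

\begin{lem}\label{basis}
The ring $A(y)$ has a basis $(b_\chi)_{\chi\in\sigma}$ with $\ini_wb_\chi=\chi$ for all weights $w$. In particular $A(y)$ is finitely generated, and its associated graded ring with respect to any weight is $R=\C[\sigma]$.
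\end{lem}

\begin{proof}
For $k\ge0$ and $i\ge k/\alpha_+$ let $b_{(i,k)}$ be the part of $t_+^iu^k\in\C[t][u^{\pm1}]$ of non-negative degree in $u$. The discarded part has $v_+>0$, so $v_+(b_{(i,k)})\ge0$. Moreover $v_-\ge0$ on $\C[t,u]$. Hence $b_{(i,k)}\in A(y)$, and its highest form is $t^iu^k$. For $k>0$ we define $b_{(i+rk,-k)}$ in the same way from $t_-^iu_-^k$. These elements are linearly independent.

Subtracting a linear combination of them, by descending induction on $k$, we can bring any $f\in A(y)$ into the form
$$
f=\sum_{k>0}f^+_k(t)u_+^k+\sum_{k>0}f^-_k(t)u_-^k,\qquad \deg f^\pm_k<k/\alpha_\pm .
$$
The second sum has $v_+>0$. Substituting $t=t_++\vp_+(1/u)$ in the first one and using $N_+<\alpha_+$, we obtain only monomials $t_+^iu^k$ with $k>\alpha_+i$. These have $v_+<0$, so the first sum vanishes. By symmetry $f=0$.
\end{proof}

\begin{sit}\label{toric}
Sending $\chi$ to $\xi^{X(\chi)}\eta^{Y(\chi)}$ identifies $R$ with $\C[\xi,\eta]^\Gamma$, where $\Gamma$ is a finite diagonal group without reflections. So every derivation of $R$ extends uniquely to a $\Gamma$-invariant derivation of $\C[\xi,\eta]$. The extension of a locally nilpotent derivation is locally nilpotent \cite{Va}. The extension of a diagonalizable derivation of $w$-degree $0$ is diagonalizable, because its nilpotent part is a derivation vanishing on $R$.

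A {\em $\pm$-root} is a pair of integers $(j,k)$ with
$$
j\ge0,\qquad a_\pm k-m_\pm j=1 .
$$
Its {\em monomial} is $h=t_\pm^ju_\pm^k$, and its {\em degree} is $\ini_wh\in\Z^2$. The degrees of the $+$-roots are exactly the lattice points with $X=-1$ and $Y\ge0$, and all of them have $Y\ge1$. The same holds for $-$-roots with $X,Y$ interchanged.

Consider a non-zero $\Z^2$-homogeneous derivation of $R$. Its extension is a polynomial vector field, so its degree is either the degree of a root or lies in $\sigma$. In the latter case it maps $\xi$ into $(\xi)$ and $\eta$ into $(\eta)$, and so it is not locally nilpotent.

We let $k_\pm$ and $\kappa_\pm$ be the least values of $k$ and of $k-jN_\pm$ over all $\pm$-roots. Equivalently, they are the least positive integers with
\begin{equation}\label{kappa}
a_\pm k_\pm\equiv1 \bmod m_\pm,\qquad a_\pm\kappa_\pm\equiv 1\bmod (m_\pm-a_\pm N_\pm).
\end{equation}
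If $m_\pm\equiv1\bmod a_\pm$, then $m_\pm-a_\pm N_\pm=1$ and $k-jN_\pm$ takes all positive integer values.
\end{sit}

\section{Shifts}

We treat the sign $+$ and write $a,m,N$ for $a_+,m_+,N_+$. Let $H$ be a finite linear combination of monomials of $+$-roots, and put
\begin{equation}\label{subst}
\tilde u=u(1+H)^{-a},\qquad \tilde t_+=t_+(1+H)^m .
\end{equation}
This substitution multiplies a monomial $\mu$ in $t_+,u$ by $(1+H)^{v_+(\mu)}$. In particular it divides the monomials of roots by $1+H$. So composing two such substitutions amounts to adding their coefficient vectors, and \eqref{subst} is an automorphism of $\C(t,u)$.

\begin{prop}\label{shift}
There is a unique polynomial $\tilde\vp_+$ of degree $\le N$ such that $\tilde t:=\tilde t_++\tilde\vp_+(1/\tilde u)$ is congruent to $t$ modulo $u\,\C[t][[u]]$. Moreover there is a point $\tilde y=(\tilde\vp_+,\tilde\vp_-)\in M$ with $\tilde\vp_-(0)=\vp_-(0)$ such that $(t,u)\mapsto(\tilde t,\tilde u)$ induces an isomorphism
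$$
\Phi:A(\tilde y)\longrightarrow A(y).
$$
The maps $y\mapsto\tilde y$ form a polynomial action on $M$ of the additive group of coefficient vectors.
\end{prop}

\begin{proof}
Put $B=\C[t][[u]]$. Every root satisfies $k>jN$. Hence $H\in u\,\C[t,u]$, and $H\equiv H_0 \bmod u^{N+1}$ for some $H_0\in u\,\C[u]$. Modulo $uB$ we get
$$
\tilde t_+\equiv t-\vp_+(1/u)(1+H_0)^m,\qquad \tilde u^{-i}\equiv u^{-i}(1+H_0)^{ai}\quad(0\le i\le N).
$$
So the condition on $\tilde\vp_+$ is a unitriangular linear system, and it has a unique solution.

Let $R_+=\{f\in\C[t,u^{\pm1}]\mid v_+(f)\ge0\}$ and $\hat S=B[q(t)/u]$. We have $S=\hat S\cap\C[t,u^{\pm1}]$, and therefore
$$
A(y)=\{f\in R_+\cap\hat S\mid v_-(f)\ge0\}.
$$
We show that $R_+$, $\hat S$ and $v_-$ do not change if they are formed from $\tilde t,\tilde u,\tilde y$ instead of $t,u,y$.

The ring $R_+$ is spanned by the monomials $\mu=t_+^iu^k$ with $i\ge0$ and $v_+(\mu)\ge0$. Since $v_+(H)\ge-1$, it contains $\mu(1+H)^{v_+(\mu)}$. So it is stable under \eqref{subst} and under the inverse substitution.

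Next, $\tilde t\equiv t\bmod u$ and $\tilde u\equiv u\bmod u^2$. Hence $B=\C[\tilde t][[\tilde u]]$ and $q(\tilde t)/\tilde u\in B^\times q(t)/u+B$. Thus $\hat S$ is unchanged.

Finally, put $\ep=1/u_-$, so that $u=\ep q(t)$ and $\hat S\subseteq\C[t]((\ep))$. With $\tilde\ep=\tilde u/q(\tilde t)$ we have $\tilde t\equiv t\bmod\ep$ and $\tilde\ep\equiv\ep\bmod\ep^2$ in $\C[t][[\ep]]$. On the formal curve $t=\vp_-(\ep)$ we can therefore write $\tilde t=\psi(\tilde\ep)$, where $\psi$ is a power series with $\psi(0)=\vp_-(0)$. Let $\tilde\vp_-$ be its truncation at degree $N_-$. In $\C[[t_-,\ep]]$ we then have
$$
\tilde t-\tilde\vp_-(\tilde\ep)\equiv t_-\cdot(\text{a unit})\mod\ep^{N_-+1}.
$$
As $N_-+1\ge\alpha_-$, it follows that $v_-$ is also the monomial valuation in $\tilde t-\tilde\vp_-(\tilde\ep)$ and $\tilde\ep$ with the values $m_-$ and $a_-$. This proves that $\Phi$ is an isomorphism.

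By construction $\tilde y$ depends polynomially on $y$ and on the coefficients of $H$. The polynomial $\tilde\vp_-$ is the only one of degree $\le N_-$ with $v_-(\tilde t-\tilde\vp_-(\tilde\ep))\ge m_-$. This uniqueness and that of $\tilde\vp_+$, together with the composition rule for \eqref{subst}, give the group law.
\end{proof}

\begin{sit}\label{fields}
We compute the vector field on $M$ of a $+$-root with monomial $h$. Let $\vartheta=u\,\partial/\partial u$ on $\C[t][u^{\pm1}]$, and split
$$
Q=h\cdot(m+a\vartheta)t_+=Q_{\le0}+Q_{>0}
$$
according to the degree in $u$. The part $Q_{\le0}$ does not involve $t$. Take $H=sh$, and let a dot denote the derivative at $s=0$. Then $\dot u=-ahu$ and $\dot t=Q+\dot\vp_+(1/u)$. Since $\dot t$ is divisible by $u$, we have $\dot t=Q_{>0}$ and
\begin{equation}\label{plus}
\dot\vp_+(1/u)=-Q_{\le0}.
\end{equation}
Furthermore $\dot\vp_-\equiv\dot t-\vp_-'(\ep)\dot\ep$ along the formal curve, that is,
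\begin{equation}\label{minus}
\dot\vp_-\equiv Q_{>0}+\ep\,\vp_-'(\ep)\Big(ah+\ep\,q'(t)\frac{Q_{>0}}{u}\Big)\mod\ep^{N_-+1},
\end{equation}
where we substitute $u=\ep q(t)$ and $t=\vp_-(\ep)$.

This field vanishes if $k-(j+1)N_+>N_-$, which holds for all but finitely many roots. So the $+$-roots define an action on $M$ of a vector group $U_+$ of finite dimension. Interchanging the signs we obtain $U_-$.

\smallskip
{\em We let $G$ be the group of automorphisms of $M$ generated by $U_+$ and $U_-$.}
\smallskip

The field \eqref{plus}, \eqref{minus} vanishes if $\vp_+$ and $\vp_-$ are the same constant. It has $\dot\vp_+=0$ if $\vp_+$ is constant, and $\dot\vp_-=0$ if $\vp_-$ is a constant root of $q$. Hence $M^0$ is $G$-stable.
\end{sit}

\begin{lem}\label{graded}
Let $H=sh$, where $h$ belongs to a $+$-root of degree $\rho$ with $Y(\rho)=e$. If $w(\rho)\le0$, then $\Phi$ preserves $\deg_w$. It induces on $R$ the identity if $w(\rho)<0$, and the substitution $(\xi,\eta)\mapsto(\xi+s\eta^e,\eta)$ if $w(\rho)=0$.
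\end{lem}

\begin{proof}
The form $g=\ini_w(1+sh)$ has degree $0$ and equals $1$ or $1+s\eta^e/\xi$, respectively. We have $\ini_w\tilde u=ug^{-a}$. So $\tilde\vp_+(1/\tilde u)$ has smaller degree than $t$, and $\ini_w\tilde t=tg^m$. These two forms are algebraically independent. Hence $\Phi$ preserves $\deg_w$ and acts on highest forms by $\chi\mapsto\chi g^{X(\chi)}$.
\end{proof}

\section{The isomorphism theorem}

\begin{thm}\label{main}
Let $y\in M^0$. A $\C^*$-surface is isomorphic to $V(y)$ if and only if it is equivalent to $V(y')$ for some homogeneous point $y'$ of the orbit
$$
Gy=(U_+U_-)^{n+1}y,\qquad n=\lceil\alpha_+\rceil+\lceil\alpha_-\rceil .
$$
\end{thm}

The description of the orbit is Lemma \ref{orbit}, and the ``if'' part is Proposition \ref{shift}. The converse follows from the next two lemmas. In both, $\delta$ is the derivation of $A(y)$ generating an effective $\C^*$-action.

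\begin{lem}\label{reduce}
There are $y'\in Gy$ and an isomorphism $A(y')\cong A(y)$ under which $\delta$ becomes a derivation that does not increase $\deg_w$ for any weight $w$.
\end{lem}

\begin{proof}
Expand $\delta b_\chi$ in the basis of Lemma \ref{basis}, for $\chi$ in a finite generating set of $\sigma$. Let $P$ be the finite set of differences $\chi'-\chi$ such that $b_{\chi'}$ occurs in $\delta b_\chi$. Then $\delta$ has $w$-degree $d(w)=\max_Pw$. It induces a non-zero derivation $\delta_w$ of $R$, whose $\Z^2$-homogeneous components have as degrees exactly the points of $P$ where this maximum is attained.

Since $\delta$ is diagonalizable and non-zero, $d(w)\ge0$. If $d(w)=0$, then $\delta_w$ is diagonalizable. If $d(w)>0$, then $\delta_w$ is locally nilpotent, because the iterates of $\delta$ on a given element have bounded degrees. We extend $\delta_w$ to $\C[\xi,\eta]$ as in \ref{toric}.

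Call $\rho\in P$ a {\em vertex} if some weight attains its maximum on $P$ only at $\rho$. By \ref{toric} a vertex is either $0$ or the degree of a root. So in the coordinates $(X,Y)$ the vertices are among
$$
0,\qquad \rho_+=(-1,e_+),\qquad \rho_-=(e_-,-1),\qquad\text{where } e_\pm\ge1,
$$
with at most one of each kind. Put $e_\pm=0$ if the vertex $\rho_\pm$ is absent. If $e_++e_-=0$, then $d(w)=0$ for all $w$ and we are done. Otherwise we will decrease $e_++e_-$ by a shift.

The degree of a root is negative for some weight, while $d(w)\ge0$. So there are at least two vertices, and we can choose a weight $w$ attaining its maximum at two of them.

\smallskip
\noindent{\em Claim. After interchanging the signs if necessary, $\rho_+$ is a vertex with $w(\rho_+)=d(w)$, and $\delta_w$ has an eigenvector $\xi+s\eta^e$, where $\rho=(-1,e)$ is the degree of a root and $w(\rho)=0$.}
\smallskip

Suppose first that $d(w)=0$. We may assume that $w(\rho_+)=0$, that is, $w_1=e_+w_2$. By comparing degrees, $\delta_w\xi$ lies in the span of $\xi$ and $\eta^{e_+}$, and $\delta_w\eta\in\C\eta$ unless $e_+=1$. In either case this span is $\delta_w$-stable. As $\delta_w$ is diagonalizable, the claim holds with $\rho=\rho_+$.

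Suppose now that $d(w)>0$, so that the two vertices are $\rho_+$ and $\rho_-$. By Rentschler's theorem \cite{Re} the kernel of $\delta_w$ in $\C[\xi,\eta]$ is $\C[f]$ for a coordinate $f$. If we require $f(0)=0$, then $f$ is unique up to a scalar. Hence it is $w$-homogeneous and $\Gamma$-semi-invariant. Its linear part is non-zero, so by symmetry we may assume that $f=\xi+s\eta^e$. The component of degree $\rho_+$ shows that $\delta_w\xi\ne0$, and so $s\neq0$. Thus $\eta^e/\xi$ is $\Gamma$-invariant and has $w$-degree $0$. This proves the claim.

Let $\Phi$ be the shift of Lemma \ref{graded} for $\rho$ and $s$, and put $\tilde\delta=\Phi^{-1}\delta\Phi$. Then $\tilde\delta$ has $w$-degree $d(w)$, and $\tilde\delta_w\xi\in\C\xi$. So $\tilde\delta_w$ has no component of degree $\rho_+$, and therefore $\tilde e_+<e_+$.

On the other hand, take $w'=X+\epsilon Y$ with $\epsilon>0$ small. Then $w'(\rho)<0$, so $\tilde\delta_{w'}=\delta_{w'}$. The degree of this derivation is the vertex with the largest coordinate $X$. Hence $\tilde e_-=e_-$, and the lemma follows by induction.
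\end{proof}

\begin{lem}\label{fixed}
If $y\in M^0$ and $\delta$ does not increase any $\deg_w$, then $y$ is homogeneous and $\pm\delta$ generates the action described in \ref{homog}.
\end{lem}

\begin{proof}
Only elements $b_\chi$ with $(1,0)-\chi\in\sigma$ can occur in $\delta t$. Every non-zero $(i,k)\in\sigma$ has $i\ge1$, so $\delta t\in\C t+\C$. Thus $\C^*$ acts on $\C[t]$ by affine substitutions. By Lemma \ref{basis} we have $A(y)\otimes_{\C[t]}\C(t)=\C(t)[u^{\pm1}]$. As $\C^*$ is connected, each of its elements $\gamma$ acts by $\gamma u=f_\gamma(t)u$ with $f_\gamma\in\C(t)$.

Let $I_+\subseteq\C[t]$ be the ideal of coefficients of $u$ in the elements of $A(y)$ of degree $\le1$ in $u$. Define $I_-$ similarly with $u^{-1}$. With $p_\pm=\vp_\pm(0)$, the basis $(b_\chi)$ shows that
$$
I_+=\big((t-p_+)^{\lceil1/\alpha_+\rceil}\big),\qquad I_-=\big(q(t)(t-p_-)^{\lceil1/\alpha_-\rceil}\big).
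$$
We have $f_\gamma^{\pm1}\gamma(I_\pm)=I_\pm$. So $I_+I_-$ is invariant, and $\C^*$ fixes $p_+$, $p_-$ and all roots of $q$. Then $\gamma(I_+)=I_+$, and $f_\gamma$ is constant. Hence
$$
\delta t=\lambda(t-p_+),\qquad \delta u_\pm=\nu_\pm u_\pm,\qquad \nu_++\nu_-=r\lambda
$$
for some integers $\lambda,\nu_\pm$. Moreover $\lambda=0$ unless $p_+$, $p_-$ and the roots of $q$ all coincide.

The polynomial $t_\pm^{a_\pm}u_\pm^{m_\pm}\in\C[t,u_\pm]$ lies in $A(y)$, and so does its image under $\gamma$. This gives $v_\pm(\gamma t_\pm)\ge m_\pm$. But $\gamma t_\pm$ is a constant multiple of $t-\psi(1/u_\pm)$ with $\deg\psi<\alpha_\pm$. So $\psi=\vp_\pm$, and $\delta t_\pm=\lambda t_\pm$. In other words,
$$
\vp_{\pm,i}\ne0,\ i\ge1\quad\Longrightarrow\quad \lambda=-i\nu_\pm .
$$

If $\lambda=0$, then $\nu_+=-\nu_-=\pm1$ by effectiveness, and both $\vp_\pm$ are constant.

If $\lambda\ne0$, we may assume that $p_\pm=0$ and $q=t^r$. Each of $\vp_\pm$ is then a monomial or zero. They are not both non-zero, since otherwise $(\nu_++\nu_-)/\lambda=r$ would be negative. As $y\in M^0$, we conclude that $q=1$ and that exactly one of $\vp_\pm$ is non-zero. Thus $c$ is a multiple of some $u^i$, and $\delta(t_+u^{-i})=0$. Effectiveness again gives $\delta u=\pm u$.
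\end{proof}

This completes the proof of Theorem \ref{main}. As a first application we extend the uniqueness criterion of \cite{FKZ1}, which covers the split surfaces with $\alpha_\pm\le1$.

\begin{cor}\label{rigid}
If $k_+\ge\alpha_-$ and $k_-\ge\alpha_+$, with $k_\pm$ as in \eqref{kappa}, then the action on the surface \eqref{split} is unique.
\end{cor}

\begin{proof}
At $y=(p_+,p_-)$ the field of a $+$-root is
\begin{equation}\label{const}
\dot\vp_+=0,\qquad \dot\vp_-\equiv m_+(p_--p_+)^{j+1}q(p_-)^k\ep^k\mod\ep^{N_-+1}.
\end{equation}
It vanishes if $k\ge\alpha_-$. By symmetry, $G$ fixes $y$.
\end{proof}

\section{The case of two points}

Here $q=1$. Put $I=\Z\cap(-\alpha_+,\alpha_-)$, and let $W$ be the space of Laurent polynomials $c=\sum_{i\in I}c_iu^i$. By \eqref{plus} and \eqref{minus} the action of $G$ descends to $W$. Up to sign, the field of a $\pm$-root $(j,k)$ is
\begin{equation}\label{two}
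\dot c=u^{\pm k}c^j\,(m_\pm\pm a_\pm\vartheta)c,
\end{equation}
where the terms with exponent outside $I$ are dropped. Since $m_\pm\pm a_\pm i>0$ for $i\in I$, these fields have non-negative coefficients. In this section $T$ is the $2$-torus acting by $c(u)\mapsto\lambda c(\nu u)$, and
$$
J=\{i\in I\mid u^i\in TG\cdot1\}.
$$
By Theorem \ref{main}, {\em the $\C^*$-surfaces isomorphic to $V(\alpha_+,\alpha_-)$ are, up to equivalence, the surfaces $V(\alpha_++i,\alpha_--i)$ with $i\in J$.}

For $i\in I$ let $\Sigma(i)$ be the smallest subset of $I$ that contains $i$ and has the following property. If $(j,k)$ is a $\pm$-root, $i_0,\dots,i_j\in\Sigma(i)$ and $i_0+\dots+i_j\pm k\in I$, then $i_0+\dots+i_j\pm k\in\Sigma(i)$.

\begin{thm}\label{twopoints}
\begin{enumerate}
\item[(a)] If $i\in J$, then $\Sigma(i)=\Sigma(0)$.
\item[(b)] The converse holds if $m_+\equiv1\bmod a_+$ and $-N_+\in\Sigma(0)$. In particular it holds if $D_+$ is integral.
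\item[(c)] The converse also holds if $0$ and $i$ are the two extreme elements of $\Sigma(0)$.
\item[(d)] Let $\alpha_+$ be an integer. Then $J=I$ if $\kappa_-\le N_++N_-$, and $J=\{0\}$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The span of the $u^l$ with $l\in\Sigma(i)$ is stable under $T$ and under the fields \eqref{two}. For positive times their flows preserve the cone $\{c_l\ge0\ \forall l\}$ and do not decrease any coordinate on it. If $c_{i_0},\dots,c_{i_j}$ are positive, the flow of $(j,k)$ makes the coefficient of $u^{i_0+\dots+i_j\pm k}$ positive. So $\Sigma(i)$ is exactly the set of $l$ for which $c_l$ does not vanish identically on $TG\cdot u^i$. This implies (a).

(b) Consider a point $c$ with $c_{-N_+}\ne0$. There the field of a $+$-root has its lowest term in degree $-N_++(k-jN_+)$, as long as this lies in $I$. By \ref{toric} the number $k-jN_+$ takes all positive values. So these fields and the radial field span $W$, and $TG\cdot c$ is dense. By Lemma \ref{orbit} all $u^i$ with $-N_+\in\Sigma(i)$ lie in this one orbit. If $D_+$ is integral, then $m_+=1$ and $N_+=0$, so the hypothesis is satisfied.

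(c) If $\Sigma(i)=\Sigma(0)$, then a general point of $TG\cdot1$ has $u^i$ in the closure of its $T$-orbit, and conversely. Now apply Lemma \ref{orbit}.

(d) The pair $(0,1)$ is a $+$-root, so $\Sigma(i)$ is an interval $[l,N_-]\cap\Z$. A $-$-root produces only numbers $\le N_--\kappa_-$. If $\kappa_->N_++N_-$, these lie outside $I$. Then $l=i$, and $J=\{0\}$ by (a).

Let $\kappa_-\le N_++N_-$, and take the $-$-root with $k-jN_-=\kappa_-$. Choosing $i_1=\dots=i_j=N_-$ we see that $\Sigma(i)$ is closed under subtracting $\kappa_-$ within $I$. In particular $l\le N_--\kappa_-$, so $l-1+\kappa_-\in\Sigma(i)$. As $l-1\notin\Sigma(i)$, this forces $l=-N_+$. Hence $\Sigma(i)=I$ for all $i$, and $J=I$ by (b).
\end{proof}

\begin{exa}
If both $\alpha_\pm$ are integers, then $\kappa_-=1$, and (d) says that $V(\alpha_+,\alpha_-)$ depends only on $\alpha_++\alpha_-$. This is the Danilov-Gizatullin theorem for these $\C^*$-surfaces. For singular surfaces the same rule sometimes holds and sometimes fails. By (d),
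$$
V(1,\tfrac52)\cong V(2,\tfrac32)\cong V(3,\tfrac12),\qquad\text{but}\qquad V(1,\tfrac85)\not\cong V(2,\tfrac35),
$$
since $\kappa_-=1$ in the first case and $\kappa_-=2$ in the second. By Corollary \ref{rigid} also $V(\frac32,\frac32)\not\cong V(\frac12,\frac52)$. The actions on $V(1,\frac85)$ and $V(\frac32,\frac32)$ are unique, although these surfaces do not satisfy the hypotheses of \cite[Theorem 0.2]{FKZ1}.
\end{exa}

\begin{rem}
We do not know whether the converse of (a) holds in general.
\end{rem}

\section{The case of three or more points}

Here $\deg q>0$. We keep $\alpha_\pm$ and $q$ fixed and write $V_{p_+,p_-}$ for the surface \eqref{split}. By Theorem \ref{main}, {\em the $\C^*$-surfaces isomorphic to $V_{p_+,p_-}$ are, up to equivalence, the surfaces $V_{p'_+,p'_-}$ with $(p'_+,p'_-)\in G\cdot(p_+,p_-)$.}

Now let $T=\C^*$ act on $M$ by $\vp_\pm(\ep)\mapsto\vp_\pm(\nu^{\pm1}\ep)$. It normalizes $U_\pm$ and fixes the constant points. So the $G$-orbits of these points are $T$-stable.

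\begin{thm}\label{three}
\begin{enumerate}
\item[(a)] Let $\alpha_-\le1$ and fix $p_-$. There is a Zariski open, possibly empty, set $\Omega$ of admissible values of $p_+$ with the following property. The surfaces $V_{p,p_-}$ with $p\in\Omega$ form one isomorphism class of $\C^*$-surfaces, and for admissible $p\notin\Omega$ the action on $V_{p,p_-}$ is unique.
\item[(b)] If moreover $D_-$ is integral, then $\Omega$ consists of all admissible values if $\kappa_+<\alpha_+$, and is empty otherwise.
\item[(c)] If $\alpha_\pm$ are integers $\ge2$, then all admissible pairs $(p_+,p_-)$ give isomorphic surfaces.
\end{enumerate}
\end{thm}

\begin{proof}
We write $\vp=\sum\vp_i\ep^i$ for $\vp_+$.

(a) Since $N_-=0$, the subspace $\{\vp_-=p_-\}$ is $G$-stable, and we work inside it. Let $\Omega$ be the set of admissible $p$ such that $\vp_0$ is not constant on $Gp$. Its complement is given by the closed conditions $\vp_0(gp)=p$, $g\in G$. If $p\notin\Omega$, then $p$ is the only constant in $Gp$.

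Every $\vp$ has the constant $\vp_0$ in the closure of its $T$-orbit. So for $p\in\Omega$ the closure of $Gp$ contains infinitely many constants, hence all of them. By Lemma \ref{orbit} all points of $\Omega$ lie in one orbit.

(b) Now $m_-=1$, so every $k\ge1$ occurs in a $-$-root. Let $p$ be admissible. By \eqref{const} with the signs interchanged, the fields of these roots span at $p$ the hyperplane $\{\vp_0=p\}$. So $U_-p$ is dense in this hyperplane. Hence $p\in\Omega$ if and only if, for some $+$-root, $\dot\vp_0$ does not vanish identically on it. By \eqref{plus},
$$
\dot\vp_0=(-1)^j\sum(m_+-a_+i_0)\,\vp_{i_0}\cdots\vp_{i_j},
$$
where the sum runs over $i_0+\dots+i_j=k$ with $1\le i_0,\dots,i_j\le N_+$. All coefficients in the sum are positive. Since $k>jN_+$, the sum is non-empty if and only if $k-jN_+\le N_+$. Such a root exists if and only if $\kappa_+<\alpha_+$.

(c) By Lemma \ref{orbit} it suffices to show that the orbit $O$ of an admissible pair is dense in $M$. Here $a_\pm=1$, and $(0,1)$ is a root for both signs. Let $e$ be the largest index such that $\vp_e$ does not vanish identically on $O$. By \eqref{const} with the signs interchanged, $e\ge1$. We claim that $e=N_+$.

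Suppose that $e<N_+$, and write $p=\vp_{-,0}$. By \eqref{minus} the $-$-root $(0,1)$ acts by
\begin{equation}\label{F0}
\dot\vp=m_-\ep\,q(\vp)(\vp-p)+\ep^2\vp'\big(q(\vp)+m_-q'(\vp)(\vp-p)\big).
\end{equation}
The coefficient of $\ep^{e+1}$ in \eqref{F0} must vanish on $O$. The $+$-root $(0,1)$ fixes $p$ and acts by $\dot\vp_{i-1}=(m_+-i)\vp_i$. Follow its flow for time $s$, starting from a point of $O$ with $\vp_e\ne0$. For $i\le e$, the coordinate $\vp_i$ becomes a polynomial in $s$ with leading term $\gamma_i\vp_es^{e-i}$, where $\gamma_i>0$.

The coefficient of $\ep^{e+1}$ in \eqref{F0} is a linear combination of products $\vp_{i_1}\cdots\vp_{i_d}$ with $i_1+\dots+i_d=e$ and $d\le r+1$. Such a product has degree $(d-1)e$ in $s$. The products with $d=r+1$ come from
$$
m_-\ep\,\vp^{r+1}+(1+rm_-)\,\ep^2\vp'\vp^r
$$
and so have positive coefficients. Their leading terms cannot cancel, a contradiction. Thus $e=N_+$, and by symmetry $\vp_{-,N_-}$ does not vanish identically on $O$ either.

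Choose a point of $O$ with $\vp_{N_+}q(\vp_{-,0})\neq0$. For the $+$-roots, $\kappa=k-jN_+$ takes all positive values. If $\kappa\le N_+$, then $\dot\vp_+$ has degree exactly $N_+-\kappa$ by \eqref{plus}. If $N_+<\kappa\le N_++N_-$, then $\dot\vp_+=0$, and $\dot\vp_-$ has order exactly $\kappa-N_+$ by \eqref{minus}. The torus $T$ moves $\vp_{N_+}$. Together these fields span the hyperplane on which $\vp_{-,0}$ is constant, so $\bar O$ contains this hyperplane.

Finally $\vp_{-,0}$ is not constant on $O$: it changes under the flow of the $-$-root $(0,1)$ through a point with $\vp_{-,N_-}\ne0$. As $\bar O$ is irreducible, $\bar O=M$.
\end{proof}

\begin{rem}
A split surface is smooth if and only if both $\alpha_\pm$ are integers and $q$ has simple roots, by \cite[Theorem 4.15]{FZ1}. For integers $\alpha_\pm$ we have $\kappa_\pm=1$. So (b) and (c) say that $p_\pm$ can be moved freely exactly when $\alpha_\pm\ge2$. This recovers \cite[Theorem 1.0.5(c)]{FKZ2} and extends it to polynomials $q$ with multiple roots.
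\end{rem}

In the smooth case the isomorphism type is thus determined by the numbers $\deg\{D_\pm\}$ and the divisor $\lfloor-D_+-D_-\rfloor$. The last example shows that this fails in general, even if the singularities are prescribed as well.

\begin{exa}\label{711}
Let $\alpha_+=5/2$, $\alpha_-=2/3$, $q=t-1$ and $p_-=0$, so that
$$
D_+=-\tfrac25[p],\qquad D_-=-\tfrac32[0]-[1],\qquad p\ne0,1 .
$$
The group $G$ acts on the space of polynomials $\vp_0+\vp_1\ep+\vp_2\ep^2$. Only three roots act non-trivially. By \eqref{plus} and \eqref{minus} their fields $(\dot\vp_0,\dot\vp_1,\dot\vp_2)$ are
$$
\begin{array}{ll}
\text{for the $-$-root }(1,1):&\big(0,\ 2\vp_0^2(\vp_0-1),\ \vp_0(11\vp_0-7)\vp_1\big),\\[3pt]
\text{for the $+$-root }(1,3):&(-4\vp_1\vp_2,\ -\vp_2^2,\ 0),\\[3pt]
\text{for the $+$-root }(3,8):&(-\vp_2^4,\ 0,\ 0).
\end{array}
$$
If $p\neq7/11$, the first flow takes $p$ to a point with $\vp_2\ne0$, and there the third one changes $\vp_0$. On the other hand, the line $\{\vp_0=7/11,\ \vp_2=0\}$ is stable under all three fields. Hence
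$$
\Omega=\A^1_\C\setminus\{0,\,1,\,7/11\}.
$$
So the surfaces with $p\in\Omega$ are one and the same abstract surface, which carries a one-parameter family of non-equivalent $\C^*$-actions. The surface with $p=7/11$ has the same singularities, the same numbers $\deg\{D_\pm\}$ and the same divisor $\lfloor-D_+-D_-\rfloor=[0]+[1]$. Yet it is not isomorphic to the others, and its $\C^*$-action is unique.
\end{exa}

\end{document}
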